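\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title[Liu's volume comparison for K\"ahler manifolds]
{A short proof of Liu's volume comparison for K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G.~Liu proved that on a K\"ahler manifold with a nonzero Ricci lower bound, the
Bishop--Gromov inequality for geodesic spheres holds with a definite gap. We give
a short proof, using Bishop's inequality along geodesics and two classical
integral identities. The proof also gives the optimal order of the gap.
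\end{abstract}

\maketitle

\section{Introduction}

This note concerns the area of geodesic spheres in a K\"ahler manifold whose Ricci
curvature is bounded below. Our purpose is a simple proof of the main theorem of
Liu \cite[Theorem 1]{L2}, in the following slightly stronger form.

\begin{theorem}\label{thm1}
Let $M$ be a complete K\"ahler manifold of complex dimension $m>1$ with
$\Ric\geq(2m-1)k$, where $k\neq0$. Write $N$ for the simply connected real space
form of dimension $2m$ and curvature $k$. Then for all $p\in M$ and $0<a<b$,
\begin{equation}\label{main}
\frac{A(\partial B_p(b))}{A(\partial B_p(a))}\leq
(1-\epsilon)\frac{A(\partial B_N(b))}{A(\partial B_N(a))},
\qquad \epsilon=\epsilon_m\min\{1,\,k^2(b-a)^4\},
\end{equation}
where $\epsilon_m\in(0,1)$ depends only on $m$.
\end{theorem}

\begin{remark}
In \cite{L2} the gap is an unspecified positive function of $a,b,m,k$. For $k=-1$
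it is shown there to depend only on $m$, $b-a$ and a positive lower bound $c$ for
$a$. Theorem \ref{thm1} contains both assertions, and shows that $c$ is not
needed. The order $k^2(b-a)^4$ cannot be improved; see section 4.
\end{remark}

We record two of the consequences drawn in \cite{L2}.

\begin{cor}\label{cor1}
In the setting of theorem \ref{thm1}, with $b\leq\pi/\sqrt k$ if $k>0$, there is
$\epsilon'=\epsilon'(a,b,m,k)>0$ such that
\[
\frac{\Vol(B_p(b))}{\Vol(B_p(a))}\leq(1-\epsilon')\frac{\Vol(B_N(b))}{\Vol(B_N(a))}.
\]
For $k=-1$ one can take $\epsilon'=\epsilon'(b-a,m)$.
\end{cor}

\begin{cor}\label{cor2}
If $k=-1$, the volume entropy $\limsup_{t\to\infty}t^{-1}\log\Vol(B_p(t))$ is at
most $2m-1-\epsilon_m$.
\end{cor}

\begin{remark}
Sharp comparisons with complex space forms are known under a bisectional curvature
bound (Li--Wang \cite{LW}). Under a Ricci bound they are known for small balls of
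real analytic metrics (Liu \cite{L1}). For $k>0$ they are also known for the total
volume (Zhang \cite{Z}) and for certain domains built from a Green function
(Xiao--Zhou \cite{XZ}). These results do not cover theorem \ref{thm1}, and we know
of no earlier proof of Liu's theorem other than his own.
\end{remark}

We keep the plan of \cite{L2}, which builds on Cheeger--Colding \cite{CC}: if the
area ratio is almost maximal, then some smooth function has almost the same
Hessian as a radial function on $N$, and the K\"ahler condition forbids this. In
\cite{L2} the function comes from a Dirichlet problem on an annulus. Estimating it
takes the maximum principle, a Poincar\'e inequality, the Cheng--Yau gradient
estimate and a comparison of two cut-off functions. The contradiction then comes
from a Bochner type formula in a frame adapted to the gradient, which needs an
approximation argument at critical points.

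Two changes remove all of these steps. First, we approximate a radial \emph{bump}
function by a function in $C_c^\infty(M)$. The identities of Bochner and Stokes
can then be integrated over all of $M$, without localization. Second, we observe
that the volume measure of the annulus is the sum of a measure with exactly the
radial density of $N$ and a positive measure of small mass. Every error term
integrates to zero against the first measure, and the Cauchy--Schwarz inequality
takes care of the second.

\begin{remark}
Global smoothing of cut-off distance functions, by the heat flow, is used by
Colding--Naber \cite{CN}. Squared $L^2$ Hessian bounds that are linear in a
pinching quantity, like claim \ref{cl3} below, appear for noncollapsed balls in
Cheeger--Jiang--Naber \cite{CJN}. We use no result from these papers or from
\cite{CC,L2}.
\end{remark}

Section 2 recalls the classical facts that we need. Theorem \ref{thm1} and the
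corollaries are proved in section 3. Section 4 computes the gap for complex space
forms.

Throughout, $n=2m$, $r=d(p,\cdot)$, and $\Delta=\tr\nabla^2$ is the real
Laplacian. The balls of radius $t$ in $M$ and $N$ are $B_p(t)$ and $B_N(t)$, and
$A$ is $(n-1)$-dimensional Hausdorff measure. If a denominator in \eqref{main}
vanishes, the inequality is read with denominators cleared. We put
$R=\pi/\sqrt k$ for $k>0$ and $R=\infty$ for $k<0$. For $b\geq R$ both numerators
in \eqref{main} vanish, by the theorems of Bishop and Myers, so only $b<R$
requires proof.

\section{Integral formulas for functions on K\"ahler manifolds}

For real symmetric $2$-tensors $T$ and $U$, set
\[
P(T,U)=\tr T\,\tr U-\langle T,U\rangle,\qquad
Q(T)=\Big(\sum_iT_{i\bar i}\Big)^2-\sum_{i,j}|T_{i\bar j}|^2,
\]
where $T_{i\bar j}=T(e_i,\overline{e_j})$ in a unitary frame $e_1,\dots,e_m$ of
$T^{1,0}M$. The following identities are classical.

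\begin{prop}\label{prop1}
If $M$ is K\"ahler, $m>1$ and $u\in C_c^\infty(M)$, then
\begin{align}
\int_MP(\nabla^2u,\nabla^2u)\,dV&=\int_M\Ric(\nabla u,\nabla u)\,dV,\label{bochner}\\
\int_MQ(\nabla^2u)\,dV&=0.\label{stokes}
\end{align}
\end{prop}

\begin{proof}
Identity \eqref{bochner} is the integrated Bochner formula. Let $\omega$ be the
K\"ahler form. Diagonalizing $(u_{i\bar j})$ at a point gives
\[
(m-2)!\,Q(\nabla^2u)\,dV=(\sqrt{-1}\,\partial\bar\partial u)^2\wedge\omega^{m-2}.
\]
Since $d\omega=0$, the right side is the differential of a compactly supported
form. This proves \eqref{stokes}.
\end{proof}

We also need the essential self-adjointness of the Laplacian (see \cite{S}). We
include the usual proof.

\begin{lemma}\label{lem1}
If $M$ is complete, then $\{\Delta u-u: u\in C_c^\infty(M)\}$ is dense in $L^2(M)$.
\end{lemma}

\begin{proof}
Suppose that $w\in L^2(M)$ is orthogonal to this space. By Weyl's lemma, $w$ is
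smooth and $\Delta w=w$. For Lipschitz $\zeta$ with compact support,
\[
\int_M\zeta^2w^2\,dV
=-\int_M\big(\zeta^2|\nabla w|^2+2\zeta w\langle\nabla\zeta,\nabla w\rangle\big)\,dV
\leq\int_M|\nabla\zeta|^2w^2\,dV.
\]
Taking $\zeta=\max\{0,1-r/L\}$ and letting $L\to\infty$ gives $w=0$.
\end{proof}

\section{Relative volume comparison}

Let $f=f_k$ solve $f''+kf=0$, $f(0)=0$, $f'(0)=1$. For a unit vector
$\xi\in T_pM$, let $\tau(\xi)$ be the distance to the cut point in direction
$\xi$. The cut locus is closed and has measure zero. In polar coordinates write
\[
dV=\theta(t,\xi)f(t)^{n-1}\,dt\,d\xi\qquad(0<t<\tau(\xi)),
\]
and put $\theta(t,\xi)=0$ for $t\geq\tau(\xi)$. Bishop's inequality \cite{BC} says
that, when $\Ric\geq(n-1)k$, the function $\theta(\cdot,\xi)$ is nonincreasing
and at most $1$. Hence $\Theta(t)=\int\theta(t,\xi)\,d\xi$ is nonincreasing. The
sphere $\partial B_p(t)$ is the image of $\{\tau\geq t\}$ under
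$\xi\mapsto\exp_p(t\xi)$, and this map is injective on $\{\tau>t\}$. By the area
formula,
\begin{equation}\label{area}
\Theta(t)\leq\frac{A(\partial B_p(t))}{f(t)^{n-1}}\leq\Theta(t-)\qquad(0<t<R).
\end{equation}
In $N$ the middle quantity is constant. We begin by deducing the corollaries from
the theorem.

\begin{proof}[Proof of corollary \ref{cor1}]
Let $d=(a+b)/2$, and let $q=\Vol(B_p(a))/\int_0^af^{n-1}dt$. This is a weighted
mean of $\Theta$ over $(0,a)$, so $\Theta\leq\Theta(a-)\leq q$ on $(a,b)$. By
\eqref{area} and theorem \ref{thm1} for the radii $a$ and $d$, we have
$\Theta\leq(1-\epsilon)q$ on $(d,b)$. Integrating $\Theta f^{n-1}$ gives the
result with $\epsilon'=\epsilon\int_d^bf^{n-1}dt/\int_0^bf^{n-1}dt$. For $k=-1$
the last quotient is at least $1-e^{-(b-a)/2}$, because $f(t+x)\geq e^xf(t)$ for
$t,x\geq0$.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor2}]
Iterating theorem \ref{thm1} with $b-a=1$ gives
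$A(\partial B_p(t))\leq e^{-\epsilon_m(t-1)}A(\partial B_N(t))$. Now integrate
in $t$.
\end{proof}

\noindent\emph{Proof of theorem \ref{thm1}.}
The statement is scale invariant. Rescale so that
$\min\{b-a,|k|^{-1/2}\}=3$. Then $|k|\leq1$ and $\min\{1,k^2(b-a)^4\}=81k^2$. Put
$s=a+1$ and $I=(s,s+1)$. By \eqref{area} and the monotonicity of $\Theta$, it is
enough to prove that
\begin{equation}\label{goal}
\Theta(s+1)\leq(1-81\epsilon_mk^2)\,\Theta(s).
\end{equation}
So suppose that
\begin{equation}\label{pinch}
\Theta(s+1)\geq(1-\delta)\,\Theta(s)>0\qquad\text{for some }\delta\in(0,\tfrac12].
\end{equation}
We will show that $k^2\leq C\delta$. Here and below, $C$ stands for positive
constants depending only on $m$.

Let $\Omega$ be the annulus $\{r\in I\}$ with the cut locus removed. From now on,
$\int$ without a domain and the $L^2$ norm $\|\cdot\|$ refer to the measure
$dV/\Vol(\Omega)$ on $M$. A function of $t$ is regarded as a function on $M$
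through $t=r$. Objects defined only on $\Omega$ are extended by zero.

Put $h=f'/f$, so that $h'=-k-h^2$. The interval $I$ has distance at least $1$
from both $0$ and $R$. Hence $|h|\leq2$ and $|h'|\leq5$ on $I$. For a smooth
function $F$ on $\Omega$, let $F_r=\langle\nabla F,\nabla r\rangle$ and
\[
DF=F_r+(n-1)hF=f^{1-n}(f^{n-1}F)_r.
\]
On $N$ this would be the divergence of $F\nabla r$. The first claim says that $D$
almost satisfies the divergence theorem on $M$.

\begin{claim}\label{cl1}
Let $\chi\in C_c^\infty(I)$ with $|\chi|+|\chi'|\leq C$. Let $w$ be smooth on
$\Omega$, with $w$ and $w_r$ bounded. Then
\[
\Big|\int D\chi\Big|\leq C\delta,\qquad
\Big|\int D(\chi w)\Big|\leq C\sqrt\delta\,(\|w\|+\|w_r\|).
\]
\end{claim}

\begin{proof}
On $\Omega$ define $\sigma(t,\xi)=1-\theta(s+1,\xi)/\theta(t,\xi)$. Then
$0\leq\sigma\leq1$ and
\begin{equation}\label{model}
(1-\sigma)\,dV=\theta(s+1,\xi)f(t)^{n-1}\,dt\,d\xi.
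\end{equation}
This measure has mass $\Theta(s+1)\int_If^{n-1}dt$, whereas
$\Vol(\Omega)\leq\Theta(s)\int_If^{n-1}dt$. So \eqref{pinch} gives
$\|\sigma\|^2\leq\int\sigma\leq\delta$.

Let $F=\chi w$. If $\theta(s+1,\xi)>0$, then $\exp_p(t\xi)\in\Omega$ for all
$t\in I$, and along this geodesic
$\int_I(DF)f^{n-1}dt=\int_I\partial_t(f^{n-1}F)\,dt=0$. Thus $DF$ integrates to
zero against \eqref{model}. That is,
\[
\int DF=\int\sigma\,DF.
\]
Since $|DF|\leq C(|w|+|w_r|)$, the first estimate follows by taking $w=1$, and
the second by the Cauchy--Schwarz inequality.
\end{proof}

Fix once and for all a nonzero $\psi_0\in C_c^\infty((0,1))$. Let
$\psi(t)=\psi_0(t-s)$, and put
\[
\phi=\psi',\qquad\beta=\phi'-h\phi,\qquad\gamma=\phi'+(n-2)h\phi,\qquad K=(n-1)k.
\]
Using $h'+h^2=-k$, we obtain the two identities
\begin{gather}
D\beta-\gamma'=-(n-1)(h'+h^2)\phi=K\phi,\label{ode1}\\
G:=2h\phi\phi'+(n-2)h^2\phi^2=D(h\phi^2)+k\phi^2.\label{ode2}
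\end{gather}
With $g$ the metric of $M$, define on $\Omega$ the tensor
\[
S=h\phi\,g+\beta\,dr\otimes dr.
\]
On $N$ this would be the Hessian of $\psi$. It has eigenvalue $\phi'$ on
$\nabla r$ and eigenvalue $h\phi$ on the orthogonal complement. In particular
$\|S\|\leq C$. In a unitary frame with
$e_1=(\nabla r-\sqrt{-1}J\nabla r)/\sqrt2$, the matrix $(S_{i\bar j})$ is diagonal
with entries $\frac12(\phi'+h\phi),h\phi,\dots,h\phi$. Therefore
\begin{equation}\label{alg}
\tr S=D\phi,\qquad P(S,S)=(n-1)G,\qquad Q(S)=\frac{m-1}{2}\,G.
\end{equation}

By lemma \ref{lem1} we can choose $u\in C_c^\infty(M)$ with
\begin{equation}\label{defu}
\Delta u-u=D\phi-\psi+z,\qquad\|z\|\leq\sqrt\delta.
\end{equation}
Set
\[
v=u-\psi,\qquad E=\nabla^2u-S.
\]
The function $v$ is Lipschitz with compact support, and
$\nabla v=\nabla u-\phi\nabla r$ almost everywhere. On $\Omega$ it is smooth, and
$v_{rr}=E(\nabla r,\nabla r)$ because the integral curves of $\nabla r$ are
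geodesics. In particular $v$, $v_r$ and $v_{rr}$ are bounded on $\Omega$.

\begin{claim}\label{cl2}
$\|v\|+\|\nabla v\|+\|\tr E\|\leq C\sqrt\delta$.
\end{claim}

\begin{proof}
By \eqref{alg} and \eqref{defu}, $\tr E=\Delta u-D\phi=v+z$. Multiply by $v$ and
integrate the term $v\Delta u$ by parts:
\[
\|v\|^2+\int zv=-\int\langle\nabla v,\nabla u\rangle-\int vD\phi
=-\|\nabla v\|^2-\int D(\phi v).
\]
Claim \ref{cl1} now gives
$\|v\|^2+\|\nabla v\|^2\leq C\sqrt\delta\,(\|v\|+\|\nabla v\|)$. This bounds $v$
and $\nabla v$, and hence also $\tr E=v+z$.
\end{proof}

\begin{claim}\label{cl3}
$\|E\|\leq C\sqrt\delta$.
\end{claim}

\begin{proof}
We expand $\int P(E,E)$ into three terms. Note that
$P(\nabla^2u,S)=\gamma\Delta u-\beta u_{rr}$, and that $\gamma$ is Lipschitz on
$M$, so $\gamma\Delta u$ can be integrated by parts. Using \eqref{bochner} in the
first line, \eqref{ode1} in the second, and \eqref{ode2} and \eqref{alg} in the
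third, we get
\begin{align*}
\int P(\nabla^2u,\nabla^2u)&\geq K\int|\nabla u|^2,\\
\int P(\nabla^2u,S)&=-\int(\gamma'u_r+\beta u_{rr})=K\int\phi u_r-\int D(\beta u_r),\\
\int P(S,S)&=K\int\phi^2+(n-1)\int D(h\phi^2).
\end{align*}
Now $|\nabla u|^2-2\phi u_r+\phi^2=|\nabla v|^2$ and $u_r=v_r+\phi$. Hence
\begin{align*}
\|\tr E\|^2-\|E\|^2&=\int P(E,E)\\
&\geq K\|\nabla v\|^2+2\int D(\beta v_r)+\int D\big(2\beta\phi+(n-1)h\phi^2\big).
\end{align*}
Apply claim \ref{cl1} to the last two integrals, recalling that
$|v_{rr}|\leq|E|$. Together with claim \ref{cl2}, this gives
$\|E\|^2\leq C\delta+C\sqrt\delta\,\|E\|$, and the claim follows.
\end{proof}

We now bring in the K\"ahler identity \eqref{stokes}, which says that
$\int Q(S+E)=0$. Since $Q$ is a quadratic form, claim \ref{cl3} gives
\[
\Big|\int Q(S)\Big|\leq C\big(\|S\|\,\|E\|+\|E\|^2\big)\leq C\sqrt\delta.
\]
By \eqref{ode2}, \eqref{alg} and claim \ref{cl1}, and because $m>1$,
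\[
|k|\int\phi^2=\Big|\frac{2}{m-1}\int Q(S)-\int D(h\phi^2)\Big|\leq C\sqrt\delta.
\]
Finally, by \eqref{pinch} and $|h|\leq2$, the radial density $\Theta f^{n-1}$
varies on $I$ by a factor of at most $2e^{2(n-1)}$. So
$\int\phi^2\geq\frac12e^{-2(n-1)}\int_0^1(\psi_0')^2dt$.

We have shown that \eqref{pinch} implies $k^2\leq C_0\delta$, for some
$C_0=C_0(m)\geq1$. As $k\neq0$, condition \eqref{pinch} must fail for
$\delta=k^2/(2C_0)$. Thus either $\Theta(s)=\Theta(s+1)=0$ or
$\Theta(s+1)<(1-\delta)\Theta(s)$. In both cases \eqref{goal} holds with
$\epsilon_m=1/(162C_0)$. \qed

\section{An example}

We check that the order of $\epsilon$ in theorem \ref{thm1} is optimal. Let $M$ be
the simply connected complex space form of holomorphic sectional curvature
$4\kappa$, where $2(m+1)\kappa=(2m-1)k$. Then $\Ric=(2m-1)k$, and for small $t$
the polar volume density is $f_{4\kappa}f_\kappa^{2m-2}$. The expansion
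\[
\log\frac{f_k(t)}{t}=-\frac{kt^2}{6}-\frac{k^2t^4}{180}+O(t^6)
\]
gives
\[
\log\frac{A(\partial B_p(t))}{A(\partial B_N(t))}
=-\frac{(m-1)(2m-1)}{40(m+1)^2}\,k^2t^4+O(t^6).
\]
Take $b=2a$ and let $a\to0$. The largest $\epsilon$ for which the inequality in
\eqref{main} holds on $M$ is then
\[
\frac{3(m-1)(2m-1)}{8(m+1)^2}\,k^2(b-a)^4+O(a^6).
\]
So, for either sign of $k$, the gap in theorem \ref{thm1} is the best possible
function of $|k|(b-a)^2$, up to a factor depending on $m$.

\begin{thebibliography}{99}

\bibitem{BC} R. L. Bishop and R. J. Crittenden, \emph{Geometry of Manifolds},
Academic Press, New York, 1964.

\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature
and the almost rigidity of warped products}, Ann. of Math. (2) 144 (1996),
189--237.

\bibitem{CJN} J. Cheeger, W. Jiang and A. Naber, \emph{Rectifiability of singular
sets of noncollapsed limit spaces with Ricci curvature bounded below}, Ann. of
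Math. (2) 193 (2021), 407--538.

\bibitem{CN} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent
cones for spaces with a lower Ricci curvature bound and applications}, Ann. of
Math. (2) 176 (2012), 1173--1229.

\bibitem{LW} P. Li and J. Wang, \emph{Comparison theorem for K\"ahler manifolds and
positivity of spectrum}, J. Differential Geom. 69 (2005), 43--74.

\bibitem{L1} G. Liu, \emph{Local comparison theorems for K\"ahler manifolds},
Pacific J. Math. 254 (2011), 345--360.

\bibitem{L2} G. Liu, \emph{K\"ahler manifolds with Ricci curvature lower bound},
Asian J. Math. 18 (2014), 69--100; arXiv:1108.4232.

\bibitem{S} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete
Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem{XZ} Y. Xiao and L. Zhou, \emph{Volume comparison and spectral pinching for
K\"ahler manifolds with positive Ricci curvature}, arXiv:2612.50259.

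\bibitem{Z} K. Zhang, \emph{On the optimal volume upper bound for K\"ahler manifolds
with positive Ricci curvature}, Int. Math. Res. Not. IMRN (2022), no. 8,
6135--6156.

\end{thebibliography}
\end{document}
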